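\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\iv}{^{-1}}
\newcommand{\sss}{{\cal S}}
\newcommand{\mm}{{\cal M}}
\newcommand{\bb}{{\cal B}}
\newcommand{\ov}{\overline}
\newcommand{\bphi}{\overline\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newenvironment{pf}{\noindent{\em Proof.}}{ $\Box$\medskip}

\begin{document}

\title{Isoperimetric Functions and the Word Problem:\\
a Short Proof of the\\ Birget--Ol'shanskii--Rips--Sapir Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Birget, Ol'shanskii, Rips and Sapir that the finitely generated groups with word problem in NP are exactly the finitely generated subgroups of finitely presented groups with polynomial isoperimetric function. A group $G$ whose word problem has non-deterministic time complexity $T(n)$ is embedded, with bounded distortion, into a finitely presented group with Dehn function $\preceq n^2T(n)^4$. This group is a single HNN extension of the direct product of $G$ and a right-angled Artin group, and it is analyzed by means of Britton's lemma.
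\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a group given by a finite presentation. The {\em area} of a word that represents 1 in $H$ is the least number of conjugates of relators and their inverses whose product is freely equal to this word. An {\em isoperimetric function} bounds, for each $n$, the areas of all such words of length at most $n$, and the {\em Dehn function} is the best such bound. We write $f\preceq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some constant $C$, and call $f$ and $g$ {\em equivalent} if $f\preceq g\preceq f$. A finitely generated subgroup $G$ has {\em bounded distortion} in $H$ if the word lengths satisfy $|g|_G\le C|g|_H$ for some $C$ and all $g\in G$.

A non-deterministic multi-tape Turing machine {\em solves the word problem of $G$ in time $T$} if it accepts exactly the words equal to 1 in $G$, and each such word of length at most $n$ has an accepting computation of length at most $T(n)$. We prove the following.

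\begin{thm}\label{main}
Let $T$ be a non-decreasing function with $T(n)\ge n$, and let $G$ be a finitely generated group whose word problem is solved in time $T$ by a non-deterministic Turing machine. Then $G$ embeds with bounded distortion into a finitely presented group $H$ with Dehn function $\preceq n^2T(n)^4$.
\end{thm}

This contains the main result of Birget, Ol'shanskii, Rips and Sapir.

\begin{cor}[{\cite[Theorem 1.1]{BORS}}]\label{cor}
If the word problem of a finitely generated group $G$ is solved in non-deterministic time $T$, where $T^4$ is superadditive, then $G$ embeds with bounded distortion into a finitely presented group having an isoperimetric function equivalent to $n^2T(n^2)^4$. A finitely generated group has word problem in NP if and only if it embeds into a finitely presented group with a polynomial isoperimetric function.
\end{cor}

\begin{pf}
Superadditivity makes $T$ non-decreasing. We may assume that $G$ has a generator $a\ne1$. A computation accepting $(aa\iv)^m$ has to traverse its whole input, since otherwise the machine would also accept this word with one more $a$ at the unvisited end. Hence replacing $T(n)$ by $\max(T(n),n)$ changes it by a bounded factor for $n\ge2$. Now Theorem \ref{main} applies, and $n^2T(n)^4\le n^2T(n^2)^4$.

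This also gives the ``only if'' part of the second statement. The ``if'' part is the usual observation that a word of length $n$ and area $m$ is freely equal to a product of $m$ conjugates of relators and their inverses by words of length $O(m+n)$. A machine can guess this product and check it.
\end{pf}

The proof in \cite{BORS} rests on the simulation of Turing machines by $S$-machines and groups in \cite{SBR}, on the hyperbolic graphs of \cite{Ol1}, and on a long study of bands, annuli and discs in van Kampen diagrams; see \cite{Sa} for a survey. Later work improved the bound. Chornomaz and Wagner \cite{CW} put a faster $S$-machine into the same construction and obtained $n^2T(n^2)^{2+\epsilon}$ when $T^2$ is superadditive. Wagner \cite{Wa}, using that machine and a new analysis of diagrams, obtained $n^4+T(n)^{2+\epsilon}$ when $T$ is superadditive. His bound is better than ours. Our aim is a simple proof, and we use no result from any of these papers. From group theory we quote only Britton's lemma and the quadratic isoperimetric inequality for right-angled Artin groups.

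The proof has three steps. First we simulate the Turing machine by an $S$-machine. The obstacle, as always, is that an $S$-machine cannot see whether the letter it erases was really there. We overcome it with one subroutine on seven states, which repeatedly deletes every second letter of a word. Next we realize the closed computations of the machine as the intersection of two finitely generated free subgroups of a right-angled Artin group $K$. Finally we apply Higman's rope trick directly to this intersection. No hub relation is imposed, so there are no discs to study. The area bound and the distortion bound both come from Lemma \ref{short}, a statement about word lengths in $K$.

Several ideas are borrowed. $S$-machines come from \cite{SBR}, and our description of them by graphs is close to the $S$-graphs of \cite{CW}. Both papers test integers by division by two and build positivity tests for words on top of such counters; a related doubling of indices occurs already in \cite{Hi}. Recording the history of a computation goes back to Bennett \cite{Be} and is used for $S$-machines in \cite{SBR} and \cite{Ol2}. Encoding algorithmic problems in subgroups of products of free groups is due to Mihailova \cite{Mi}. The rope trick is from \cite{Hi}; see also \cite[Section IV.7]{LS} and \cite{FZ}. To our knowledge, the new points are the halving of the word itself, the use of the rope trick over a right-angled Artin group, and the length estimates that this makes possible.

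\medskip
{\bf Remark 1.} The function $T$ need not be recursive. So Theorem \ref{main} applies to every finitely generated recursively presented group, and includes Higman's embedding theorem \cite{Hi} and its undistorted version due to Ol'shanskii \cite{Ol1}.

\section{Preliminaries}

We fix $G$, $T$ and a Turing machine $M$ as in Theorem \ref{main}. Let $A$ be the finite generating set of $G$, let $u\mapsto\ov u$ be the natural map from the free group $F(A)$ onto $G$, and let $N$ be its kernel. Constants, including those in $O(\cdot)$, depend only on $A$ and $M$. ``Reduced'' always means freely reduced. The area of an equality $v=w$ is the area of $vw\iv$.

\subsection{Known Facts About Groups}

Consider an HNN extension of a group $E$ with one or several stable letters $x$, where $x\iv C_xx=C'_x$ for subgroups $C_x,C_x'$ of $E$. A {\em pinch} is a subword $x\iv vx$ with $v\in C_x$, or $xvx\iv$ with $v\in C'_x$, where $v$ contains no stable letters.

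\begin{lm}[{Britton's lemma, see \cite[Section IV.2]{LS}}]\label{britton}
{\rm (1)} The group $E$ embeds into the HNN extension. A word that contains a stable letter and represents an element of $E$ has a pinch.

{\rm (2)} Suppose that each $x$ centralizes $C_x=C_x'$. Then two words without pinches that represent the same element have the same sequence $x_1^{\epsilon_1},\dots,x_m^{\epsilon_m}$ of stable letters. For each $i$, their prefixes preceding the $i$-th stable letter lie in the same left coset of $C_{x_i}$.
\end{lm}

In the situation of (2) a shortest word representing an element has no pinches, because the two stable letters of a pinch can be deleted.

A {\em right-angled Artin group} is given by finitely many generators, some pairs of which are required to commute. These groups are automatic \cite{HM}, which implies the next lemma \cite{WPG}.

\begin{lm}\label{raag}
In a right-angled Artin group, a word of length $n$ equal to $1$ has area $O(n^2)$.
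\end{lm}

\subsection{$S$-machines}

Let $\Gamma$ be a direct product of finitely many free groups of finite rank, called {\em tapes}. For $g\in\Gamma$ and a tape $Z$, the coordinate $Z(g)$ is the {\em content} of $Z$. When $g$ is understood we denote the content simply by $Z$. The length $|g|$ is the sum of the lengths of the contents.

An {\em $S$-machine} is a finite graph with a start vertex $o$ and a set $\Theta$ of oriented edges, together with the following data for every $\theta\in\Theta$:
\begin{itemize}
\item a set of tapes {\em locked} by $\theta$; the product of the remaining tapes is denoted by $\Gamma_\theta$;
\item an element $\gamma(\theta)\in\Gamma_\theta$.
\end{itemize}
Edges can also be traversed backwards. The edge $\theta\iv$ locks the same tapes as $\theta$. We regard paths as words over $\Theta^{\pm1}$ and extend $\gamma$ to a homomorphism $F(\Theta)\to\Gamma$.

A {\em configuration} is a pair $(q,g)$, where $q$ is a vertex and $g\in\Gamma$. An edge $\theta\in\Theta^{\pm1}$ from $q$ to $q'$ {\em applies} to $(q,g)$ if $g\in\Gamma_\theta$, that is, if the locked tapes are empty. The result is $(q',g\gamma(\theta))$, and $\theta\iv$ undoes this step. In particular, contents are always multiplied on the right. A {\em computation} is a sequence of such steps.

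A path $p$ from $o$ to $q$ is {\em legal} if its edges can be applied in turn to $(o,1)$. It then leads to the configuration $(q,\gamma(p))$, which we call {\em accessible}. The reduced form of a legal path is legal.

\subsection{Testing Words by Halving}

Let $\Sigma$ be a finite alphabet. An element of $F(\Sigma)$ is {\em positive} if it is a product, possibly empty, of letters of $\Sigma$. The formula
$$(x,y)\cdot a=(y,xa),\qquad a\in\Sigma,$$
defines a right action of $F(\Sigma)$ on the set $F(\Sigma)\times F(\Sigma)$. (It is the recursion of the binary adding machine.) Define $\delta$ and $\delta'$ by $(\delta(w),\delta'(w))=(1,1)\cdot w$. Thus for all $w\in F(\Sigma)$ and $a\in\Sigma$
\begin{equation}\label{delta}
\delta(wa)=\delta'(w),\qquad \delta'(wa)=\delta(w)a .
\end{equation}
We say that $w$ {\em vanishes} if $\delta^j(w)=1$ for some $j$. Since $\delta(1)=1$, a word $w$ vanishes if and only if $\delta(w)$ does.

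\begin{lm}\label{halve}
Let $w$ be positive. Then $\delta(w)$ is positive and $|\delta(w)|\le|w|/2$, so $w$ vanishes. If $a\in\Sigma$ and $wa\iv$ vanishes, then $w$ ends with $a$.
\end{lm}

\begin{pf}
For $a,b\in\Sigma$ and any $v$, the definition gives
$$\delta(a)=1,\quad \delta(vba)=\delta(v)b,\quad \delta(a\iv)=a\iv,\quad \delta(vba\iv)=\delta(v)ba\iv .$$
The first two formulas prove the first statement. If $w$ does not end with $a$, then $wa\iv$ is either $a\iv$ or $vba\iv$ with $v$ positive and $b\ne a$. Such words are non-trivial, and by the last two formulas $\delta$ maps them to words of the same kind.
\end{pf}

The {\em tester} is the $S$-machine with tapes $W,X,Y$, each a copy of $F(\Sigma)$, vertices $v_0,\dots,v_6$, and the edges listed below. Each row on the left stands for one edge for every $a\in\Sigma$, and these edges lock nothing. The edges on the right change nothing.

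\begin{center}
\begin{tabular}{c|l}
edge & multiplies by $a$\\ \hline
$v_1\to v_1$ & $W,Y$\\
$v_2\to v_2$ & $W,X,Y$\\
$v_3\to v_4$ & $X,Y$\\
$v_4\to v_3$ & $X$\\
$v_5\to v_5$ & $X,Y$
\end{tabular}
\qquad
\begin{tabular}{c|l}
edge & locks\\ \hline
$v_0\to v_1$ & $X,Y$\\
$v_1\to v_2$ & $W,X$\\
$v_2\to v_3$, \ $v_5\to v_3$ & $Y$\\
$v_3\to v_5$, \ $v_4\to v_5$ & $X$\\
$v_5\to v_6$ & $X,Y$
\end{tabular}
\end{center}

We call $v_0$ and $v_6$ the {\em ends} of the tester. Informally, the tester copies $W$ to $X$ and then halves $X$ until it is empty.

\begin{lm}\label{tester}
{\rm (1)} If a computation starts at an end with $W=w$ and finishes at an end, then it finishes with $W=w$. If these two ends are different, then $w$ vanishes.

{\rm (2)} For positive $w$ there is a computation of length $O(|w|+1)$ from $v_0$ to $v_6$ which starts and finishes with $(W,X,Y)=(w,1,1)$.
\end{lm}

\begin{pf}
(1) Assign two elements $\nu,\tau$ of $F(\Sigma)$ to each configuration:
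$$
\begin{array}{c|ccccccc}
 & v_0&v_1&v_2&v_3&v_4&v_5&v_6\\ \hline
\nu & W&WY\iv&WY\iv&W&W&W&W\\
\tau& W&WY\iv&XY\iv&\delta(X)Y\iv&\delta'(X)Y\iv&XY\iv&1
\end{array}
$$
The edges of the left table preserve $\nu$ and $\tau$; for those between $v_3$ and $v_4$ this is (\ref{delta}). The edges of the right table preserve $\nu$ and $\tau$ whenever they apply, except that $v_2\to v_3$ and $v_5\to v_3$ replace $\tau$ by $\delta(\tau)$. So no step, forward or backward, changes $\nu$ or changes whether $\tau$ vanishes. It remains to compare the columns $v_0$ and $v_6$.

(2) The loops at $v_1$ take $(w,1,1)$ to $(1,1,w\iv)$, and the loops at $v_2$ take this to $(w,w,1)$. Pass to $v_3$. From $(w,x,1)$ at $v_3$, with $x$ positive, erase $X$ in $|x|$ steps by traversing the edges between $v_3$ and $v_4$ backwards. As $\tau$ is preserved, the result is $(w,1,\delta(x)\iv)$. Pass to $v_5$ and use the loops there to get $(w,\delta(x),1)$. If $\delta(x)=1$, go to $v_6$; otherwise return to $v_3$ and repeat. A round takes $O(|x|+1)$ steps and at least halves $|x|$.
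\end{pf}

\subsection{$S$-machines Simulating Turing Machines}

\begin{prop}\label{sim}
There is an $S$-machine $\sss$ with a tape $U=F(A)$ and a vertex $f$ such that:

{\rm (1)} in every accessible configuration at $f$ the content of $U$ belongs to $N$;

{\rm (2)} for every $u\in N\setminus\{1\}$, some legal path of length $O(T(|u|)^2)$ leads to a configuration at $f$ with $U=u$.
\end{prop}

\begin{pf}
We first rewrite $M$, in the standard way, as an automaton with several stacks. This is a finite directed graph with vertices $o$ and $f$ in which each edge $e$ carries an element $u_e\in F(A)$ and a tuple $\sigma_e\in F(\Sigma)^\ell$ with coordinates of length at most 1. A {\em run} is a directed path $e_1\dots e_m$ from $o$ such that, for every $j$, all coordinates of $\sigma_{e_1}\cdots\sigma_{e_j}$ (the {\em stacks}) are positive. So a coordinate $a$ of $\sigma_e$ pushes $a$, and a coordinate $a\iv$ checks that $a$ is on top and pops it. The {\em output} of the run is $u_{e_1}\cdots u_{e_m}$.

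Our automaton stores each tape of $M$ in two stacks with bottom markers, one for each side of the head. It guesses a word over $A^{\pm1}$ letter by letter, outputs each letter and writes a symbol for it on the input tape of $M$. Then it brings the head to its initial position, imitates $M$ using boundedly many edges per step, and goes to $f$ if $M$ accepts. Thus the outputs of runs ending at $f$ lie in $N$, and every $u\in N\setminus\{1\}$ is the output of such a run of length $O(T(|u|))$. Enlarging $\Sigma$, we add a {\em history stack} on which every edge $e$ pushes the letter $e$.

The machine $\sss$ has tapes $W_1,\dots,W_\ell$ for the stacks, and tapes $X,Y,U$. Its graph is obtained from that of the automaton by replacing each edge $e$ with a chain of the following pieces, joined end to end:
\begin{itemize}
\item $\ell$ copies of the tester, the $i$-th one using $W_i$ as $W$;
\item a {\em middle edge}, which locks nothing, multiplies $(W_1,\dots,W_\ell)$ by $\sigma_e$ and multiplies $U$ by $u_e$;
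\item $\ell$ more copies of the tester, again one for each $W_i$.
\end{itemize}
In a run of length $m$ the stacks have length at most $m$. By Lemma \ref{tester}(2), $\sss$ can follow this run in $O(m^2)$ steps. This proves (2).

For (1) we show by induction that, whenever a legal path visits a vertex of the automaton, the contents of $W_1,\dots,W_\ell,U$ are the stacks and the output of some run ending at this vertex. Between two consecutive visits the path stays in the chain of one edge $e$. By Lemma \ref{tester}(1), these contents, observed at the ends of testers, change only when the middle edge is crossed. So they are unchanged if the path leaves the chain on the side where it entered.

Otherwise they are multiplied by $(\sigma_e,u_e)^{\pm1}$, and the new content of each $W_i$ has been carried through a tester from one end to the other. Hence it vanishes. It has the form $w$, $wa$ or $wa\iv$ with $w$ positive, so it is positive by Lemma \ref{halve}. If the chain was crossed forwards, we can therefore append $e$ to the run. If it was crossed backwards, then the history stack ended with $e$. So $e$ was the last edge of the run, and we delete it.
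\end{pf}

\subsection{Relations as Closed Computations}

We enlarge $\sss$ to an $S$-machine $\mm$ with two more tapes: $R$, the free group on the edges of $\sss$, and $V=F(A)$. In addition to its former action, every edge $\theta$ of $\sss$ now multiplies $R$ by the letter $\theta$ and locks $V$. We add one vertex $f'$ and the following edges:
\begin{itemize}
\item two edges $\theta_U,\theta_V$ from $f$ to $f'$, which change nothing; $\theta_U$ locks only $U$, and $\theta_V$ locks only $V$;
\item for every $a\in A$, an {\em $a$-loop} at $f$ and an {\em $a$-loop} at $f'$; each of them locks nothing and multiplies both $U$ and $V$ by $a$.
\end{itemize}
From now on $\Theta$, $\Gamma$ and $\gamma$ refer to $\mm$. Let $\varphi:F(\Theta)\to F(A)$ be the homomorphism sending the $a$-loop at $f'$ to $a$, for each $a\in A$, and all other edges to 1. Let $\bphi(p)$ be the image of $\varphi(p)$ in $G$.

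Let $\Pi\le F(\Theta)$ be the group of all closed paths at $o$. The legal paths that lead back to $(o,1)$ form a subgroup $P\le\Pi$.

\begin{lm}\label{machine}
{\rm (1)} Every accessible configuration $(q,g)$ of $\mm$ is reached by a legal path of length at most $|g|+1$.

{\rm (2)} Let a legal path $p$ lead to $(q,g)$. If $q=f'$, then $\bphi(p)=\ov{U(g)}=\ov{V(g)}$. Otherwise $\bphi(p)=1$. In particular $\bphi(P)=1$.

{\rm (3)} Every $u\in N\setminus\{1\}$ equals $\varphi(z)$ for some $z\in P$ of length $O(T(|u|)^2)$.
\end{lm}

\begin{pf}
(1) Consider the configurations reached by paths of the following three forms, where $r$ is a reduced legal path of $\sss$: the path $r$; the path $r$ followed by loops at $f$; the path $r\theta_V$ followed by loops at $f'$. Here the loops are new loops spelling a reduced word $v\in F(A)$, and we put $v=1$ in the first form. The final contents of $R$ and $V$ are $r$ and $v$, so these paths satisfy the required bound.

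This set of configurations contains $(o,1)$ and is closed under all edges. Indeed, the new loops only change $v$, and $\theta_U^{\pm1},\theta_V^{\pm1}$ only interchange $f$ and $f'$. An edge $\theta$ of $\sss$, in either direction, applies only when $v=1$ and the vertex is not $f'$, and it replaces $r$ by the reduced form of $r\theta$. So the set contains all accessible configurations.

(2) By this description and Proposition \ref{sim}(1), we have $UV\iv\in N$ in accessible configurations at $f$ and $f'$. So $\ov U=\ov V$ there. The statement now follows by induction on $|p|$. An $a$-loop at $f'$ multiplies each of $\varphi(p)$, $U$, $V$ by $a$. When $\theta_U^{\pm1}$ or $\theta_V^{\pm1}$ is applied, one of $U,V$ is empty, so $\ov U=\ov V=1$. The other edges do not meet $f'$ and are killed by $\varphi$.

(3) Follow the path $r$ from Proposition \ref{sim}(2) to get $(U,V)=(u,1)$ at $f$. Use the loops at $f$ to get $(1,u\iv)$, cross $\theta_U$, and use the loops at $f'$ to restore $(u,1)$. Return along $\theta_V\iv r\iv$.
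\end{pf}

\section{Right-angled Artin Groups Simulating $S$-machines}

Take disjoint bases of the tapes as generators of $\Gamma$, and put
$$K_0=\langle\,\Gamma,\Theta\mid \theta g=g\theta\ \ (\theta\in\Theta,\ g\in\Gamma_\theta)\,\rangle,\qquad
K=\langle\,K_0,t\mid t\theta=\theta t\ \ (\theta\in\Theta)\,\rangle .$$
Both are right-angled Artin groups. Killing the other generators gives a retraction $\pi:K_0\to\Gamma$ and a retraction $K_0\to F(\Theta)$. Lemma \ref{britton}(2) applies to $K_0$ as an HNN extension of $\Gamma$ with stable letters $\Theta$. It also applies to $K$ as an HNN extension of $K_0$ in which $t$ centralizes $F(\Theta)$. In this section lengths and pinches refer to $K_0$.

Define a homomorphism $\lambda:F(\Theta)\to K_0$ by
$$\lambda(\theta)=\theta\gamma(\theta).$$
Since $\theta$ commutes with $\gamma(\theta)$, this formula holds for all $\theta\in\Theta^{\pm1}$, and we use it to spell $\lambda(p)$ as a word. The two retractions send $\lambda(p)$ to $\gamma(p)$ and to $p$. In particular $\lambda$ is injective. Moreover,
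\begin{equation}\label{legal}
\lambda(p)=p\,\gamma(p)\quad\mbox{for every legal path } p .
\end{equation}
This follows by induction: if $p\theta$ is legal, then $\gamma(p)$ lies in $\Gamma_\theta$ and so commutes with $\theta$.

The next two lemmas exploit the fact that the first illegal step of a path prevents cancellation.

\begin{lm}\label{coset}
Let $p\in\Pi$.

{\rm (1)} If $|\lambda(p)h|\le n$ for some $h\in F(\Theta)$, then the coset $pP$ contains an element of length $O(n+1)$.

{\rm (2)} $\lambda(p)\in F(\Theta)$ if and only if $p\in P$.
\end{lm}

\begin{pf}
(1) Cut the reduced path $p$ as $p_1p_2\iv$, where $p_2$ is legal and as long as possible. By (\ref{legal}),
$$\lambda(p)h=\lambda(p_1)\,\gamma(p_2)\iv\,h_2,$$
where $h_2$ is the reduced form of $p_2\iv h$. The word on the right has no pinches. Indeed, $p_1$ and $h_2$ are reduced, so a pinch could only be formed by a last letter $\theta\iv$ of $p_1$ and a first letter $\theta$ of $h_2$. Then $\gamma(\theta)\iv\gamma(p_2)\iv\in\Gamma_\theta$, so $\gamma(p_2)\in\Gamma_\theta$. This makes $p_2\theta$ legal, contrary to the choice of $p_2$.

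By Lemma \ref{britton}(2), $|p_1|\le n$. Applying $\pi$ we get $|\gamma(p_2)|\le n+|\gamma(p_1)|=O(n)$. By Lemma \ref{machine}(1), some legal path $r$ of length $O(n+1)$ leads to the same configuration as $p_2$. Then $p_2r\iv\in P$, and $p_1r\iv\in pP$ is the required element.

(2) If $p\in P$, then $\lambda(p)=p$ by (\ref{legal}). Conversely, if $\lambda(p)\in F(\Theta)$, we can take $n=0$ above. Then $p_1$ is empty and $\gamma(p_2)=1$, so $p=p_2\iv\in P$.
\end{pf}

\begin{lm}\label{double}
If $p\in\Pi$ and $h,h'\in F(\Theta)$, then $|\bphi(p)|_G\le5\,|h\lambda(p)h'|$.
\end{lm}

\begin{pf}
Let $k$ be a shortest word representing $h\lambda(p)h'$, and let $n=|k|$. Cut the reduced path $p$ as $p_1p_2p_3\iv$, where $p_1,p_3$ are legal and $p_2$ is as short as possible. Let $p_1$ and $p_3$ lead to $(q_1,g_1)$ and $(q_3,g_3)$. By (\ref{legal}),
\begin{equation}\label{cut}
k=h_1\,g_1\,\lambda(p_2)\,g_3\iv\,h_3
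\end{equation}
for some reduced words $h_1,h_3$ over $\Theta^{\pm1}$. If $p_2$ is not empty, the right side has no pinches: as in the previous proof, a pinch at either end of $p_2$ would allow us to lengthen $p_1$ or $p_3$. Thus in any case $|p_2|\le n$, and so $|\bphi(p_2)|_G\le n$. There are two cases.

(1) Suppose that $q_1=f'$ and $p_2$ consists of loops at $f'$ (or is empty). Then $q_3=f'$ and $\varphi(p_2)=V(\gamma(p_2))$. By Lemma \ref{machine}(2), $\bphi(p)$ is represented by $V(g_1\gamma(p_2)g_3\iv)=V(\pi(k))$, which has length at most $n$.

(2) In the remaining case we show that $|\bphi(p_1)|_G\le2n$. The same argument applied to $p\iv$ and $k\iv$ gives $|\bphi(p_3)|_G\le2n$, and the lemma follows.

If $q_1\ne f'$, then $\bphi(p_1)=1$ by Lemma \ref{machine}(2). If $q_1=f'$, then $p_2$ begins with $r\theta$, where $r$ consists of loops at $f'$ and $\theta=\theta_Z\iv$ for a tape $Z\in\{U,V\}$. Apply Lemma \ref{britton}(2) to this occurrence of $\theta$ in (\ref{cut}). We get $h_1g_1\lambda(r)\in k'\Gamma_\theta$ for a prefix $k'$ of $k$. Since $\theta$ locks $Z$, it follows that
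$$Z(g_1)\,Z(\gamma(r))=Z(\pi(k')).$$
Hence $|Z(g_1)|\le|r|+|k'|\le2n$. By Lemma \ref{machine}(2), $Z(g_1)$ represents $\bphi(p_1)$.
\end{pf}

\section{Higman Embedding}

Let $D\le K$ be the subgroup generated by $\lambda(\Pi)$ and $t\iv\lambda(\Pi)t$. Its elements are represented by the words
$$[p_0,\dots,p_m]=\lambda(p_0)\;t\iv\lambda(p_1)t\;\lambda(p_2)\cdots t\iv\lambda(p_{m-1})t\;\lambda(p_m),$$
where $m$ is even and $p_i\in\Pi$.

\begin{lm}\label{psi}
Every element of $D$ is represented by a word $[p_0,\dots,p_m]$ without pinches with respect to $t$. The formula
$$\psi([p_0,\dots,p_m])=\bphi(p_0)\bphi(p_2)\cdots\bphi(p_m),$$
with the product over even indices, defines a homomorphism $\psi:D\to G$.
\end{lm}

\begin{pf}
By Lemma \ref{coset}(2), a pinch means that $p_i\in P$ for some $0<i<m$. Replace the three entries $p_{i-1},p_i,p_{i+1}$ by their product. This does not change the element of $D$, because $t$ commutes with $\lambda(p_i)$. It does not change the right side of the formula either, because $\bphi(p_i)=1$. Repeating this, we remove all pinches.

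If the element is trivial, we arrive at $m=0$ by Lemma \ref{britton}(1), and at $p_0=1$ since $\lambda$ is injective. So the right side of the formula is trivial. Thus the homomorphism $\Pi*\Pi\to G$ which is $\bphi$ on the first factor and trivial on the second factors through $D$.
\end{pf}

Let $\bb$ be the finite basis of $\Pi$ given by a spanning tree of the connected component of $o$ in the graph of $\mm$. Every $p\in\Pi$ is a product of at most $|p|$ elements of $\bb^{\pm1}$.

The {\em generators} of the group $H$ are those of $K$, the letters of $A$, and one more letter $s$. (The bases of the tapes $U$ and $V$ are copies of $A$ disjoint from $A$.) The {\em relations} of $H$ are:
\begin{itemize}
\item[(R1)] the commutation relations defining $K$, and $ax=xa$ for all $a\in A$ and all generators $x$ of $K$;
\item[(R2)] $s\iv\lambda(b)s=\lambda(b)\varphi(b)$ for $b\in\bb$;
\item[(R3)] $s\iv\big(t\iv\lambda(b)t\big)s=t\iv\lambda(b)t$ for $b\in\bb$.
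\end{itemize}
All areas below refer to this finite presentation. The relations (R1) define the right-angled Artin group $K\times F(A)$, so Lemma \ref{raag} applies to equalities in that group.

\begin{lm}\label{conj}
Let $w=[p_0,\dots,p_m]$ and $L=m+\sum|p_i|$. Then the equality $s\iv ws=w\,\varphi(p_0)\varphi(p_2)\cdots\varphi(p_m)$ holds in $H$ and has area $O(L^2)$.
\end{lm}

\begin{pf}
Rewrite $w$ in $K$ as a product of at most $L$ factors $\lambda(b)^{\pm1}$ and $t\iv\lambda(b)^{\pm1}t$, where $b\in\bb$. Conjugate each factor by $s$ using one relation (R2) or (R3). The result equals the required word in $K\times F(A)$. All words involved have length $O(L)$, so Lemma \ref{raag} gives the bound.
\end{pf}

\begin{lm}\label{cell}
Every word $u$ over $A^{\pm1}$ of length at most $n$ with $\ov u=1$ is equal to $1$ in $H$ and has area $O(T(n)^4)$.
\end{lm}

\begin{pf}
We may assume that $u$ is reduced and non-empty. Take $z\in P$ from Lemma \ref{machine}(3). By Lemma \ref{conj},
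$$s\iv[z]s=[z]\,u,\qquad s\iv[1,z,1]s=[1,z,1].$$
But $[z]=[1,z,1]$ in $K$, since $\lambda(z)=z$ commutes with $t$. Hence $u=1$. Each equality used has area $O(|z|^2)=O(T(n)^4)$.
\end{pf}

\begin{prop}\label{hnn}
The group $H$ is the HNN extension of $K\times G$ with stable letter $s$ and relations $s\iv ds=d\,\psi(d)$, $d\in D$. In particular, the identity map on $A$ induces an embedding of $G$ into $H$.
\end{prop}

\begin{pf}
By Lemma \ref{cell}, adding all relations of $G$ to the presentation does not change $H$. These relations and (R1) define $K\times G$. The map $d\mapsto d\,\psi(d)$ is an injective homomorphism from $D$ to $K\times G$. The relations (R2) and (R3) say that conjugation by $s$ agrees with this map on generators of $D$. The last statement follows from Lemma \ref{britton}(1).
\end{pf}

\section{Estimating Lengths in the Associated Subgroup}

\begin{lm}\label{short}
Let $d\in D$ have length at most $n$ in $K$, where $n\ge1$. Then $d=[p'_0,\dots,p'_m]$, where
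$$m\le n,\qquad |p'_i|=O(n)\ \mbox{ for all } i,\qquad \sum_{i=0}^m|\bphi(p'_i)|_G\le5n .$$
In particular $|\psi(d)|_G\le5\,|d|_K$ for all $d\in D$.
\end{lm}

\begin{pf}
Represent $d$ by a word $[p_0,\dots,p_m]$ without pinches with respect to $t$. By Lemma \ref{britton}(2), a shortest word for $d$ has the form $k_0t\iv k_1t\cdots k_m$, where the $k_i$ are words in the generators of $K_0$ and
$$k_i=h_{i-1}\iv\lambda(p_i)h_i,\qquad h_i\in F(\Theta),\quad h_{-1}=h_m=1 .$$
So $m\le n$, and by Lemma \ref{double}, $\sum|\bphi(p_i)|_G\le5\sum|k_i|\le5n$.

It remains to shorten the paths $p_i$. The element $\lambda(p_0p_1\cdots p_i)h_i=k_0k_1\cdots k_i$ has length at most $n$. So for $0\le i<m$, Lemma \ref{coset}(1) gives $z_i\in P$ such that $r_i=p_0p_1\cdots p_iz_i$ has length $O(n)$. Put $z_{-1}=z_m=r_{-1}=1$ and $r_m=p_0p_1\cdots p_m$. Then $|r_m|\le n$, because $r_m$ is the image of $k_0k_1\cdots k_m$ under the retraction onto $F(\Theta)$. The elements
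$$p_i'=r_{i-1}\iv r_i=z_{i-1}\iv\,p_i\,z_i$$
of $\Pi$ have length $O(n)$, and $\bphi(p_i')=\bphi(p_i)$ because $\bphi(P)=1$. Finally $[p'_0,\dots,p'_m]=d$, since every $\lambda(z_i)$ commutes with $t$.
\end{pf}

\section{Estimating the Isoperimetric Function of $H$}

In this section $C$ is a sufficiently large integer constant, and pinches refer to the stable letter $s$ of Proposition \ref{hnn}.

\begin{lm}\label{pinch}
Let a word $v$ of length at most $n$ in the generators of $K$ represent an element of $D$, and let a word $y$ over $A^{\pm1}$ of length at most $6n$ represent $\psi(v)$. Then the equality $s\iv vs=vy$ has area $O(nT(Cn)^4)$.
\end{lm}

\begin{pf}
Let $w=[p_0,\dots,p_m]$ be the expression for $v$ provided by Lemma \ref{short}. Its length is $O(n^2)$. So $v=w$ has area $O(n^4)$ by Lemma \ref{raag}, and by Lemma \ref{conj} the same is true of
$$s\iv vs=v\,\varphi(p_0)\varphi(p_2)\cdots\varphi(p_m).$$
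Each word $\varphi(p_i)$ here has length $O(n)$. Replace it by a shortest word with the same value in $G$. The product of the new words has length at most $5n$; replace this product by $y$. These are at most $n+2$ applications of Lemma \ref{cell} to words of length at most $Cn$. Since $n^4\le T(Cn)^4$, the bound follows.
\end{pf}

For a word $v$ without $s^{\pm1}$, let $v_K$ be the word formed by its letters from $K$, and $v_A$ the word formed by its letters from $A^{\pm1}$. The equality $v=v_Kv_A$ has area at most $|v|^2$.

\begin{lm}\label{remove}
Let a word $w$ of length at most $n$ represent an element of the subgroup $K\times G$ of $H$. Then there is a word $w'$ without $s^{\pm1}$ such that $|w'|\le6n$ and the equality $w=w'$ holds in $H$ and has area $O(n^2T(Cn)^4)$.
\end{lm}

\begin{pf}
As long as the current word contains $s^{\pm1}$, it has a pinch by Lemma \ref{britton}(1). We remove the pinch by one of two moves.

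(a) The pinch is $s\iv vs$, where $v_K\in D$ and $\ov{v_A}=1$. Replace it by $v_Ky$, where $y$ is a shortest word over $A^{\pm1}$ representing $\psi(v_K)$. By Lemma \ref{short}, $|y|\le5|v_K|$.

(b) The pinch is $svs\iv$, where $v_K\in D$ and $\ov{v_A}=\psi(v_K)$. Replace it by $v_K$.

After at most $n/2$ moves we obtain a word $w'$ without $s^{\pm1}$. Call the letters of the inserted words $y$ {\em new}. All other letters are inherited from $w$, so there are at most $n$ of them. At every stage, each maximal subword $v$ without $s^{\pm1}$ contains at most $5|v_K|$ new letters. Indeed, a move discards all $A$-letters of one such subword $v$, inserts at most $5|v_K|$ new ones, and merges the result with its two neighbors. Hence all words in the process have length at most $6n$.

To carry out a move, first replace $v$ by $v_Kv_A$. In case (a), delete $v_A$ by Lemma \ref{cell} and apply Lemma \ref{pinch}. In case (b), apply Lemma \ref{pinch} with $y=v_A$. Since $|v_K|\le n$ and $|v_A|\le6n$, each move has area $O(nT(Cn)^4)$.
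\end{pf}

Now let $w$ be a word of length at most $n$ equal to 1 in $H$, and let $w'$ be given by Lemma \ref{remove}. Since $K\times G$ embeds into $H$, we have $w'_K=1$ in $K$ and $w'_A=1$ in $G$. By Lemmas \ref{raag} and \ref{cell}, $w'$ has area $O(n^2+T(6n)^4)$. So $w$ has area $O(n^2T(Cn)^4)$, and the Dehn function of $H$ is $\preceq n^2T(n)^4$.

\section{Length Distortion}

Let $g\in G$, and apply Lemma \ref{remove} to a shortest word representing $g$ in $H$. The resulting word $w'$ represents $g$ in $K\times G$, so $w'_A$ represents $g$ in $G$. As $A$ is part of the generating set of $H$, we obtain
$$|g|_H\le|g|_G\le6\,|g|_H .$$
Thus $G$ has bounded distortion in $H$, and Theorem \ref{main} is proved. $\Box$

\end{document}
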